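# The Cost of the Infinite Regress: ε-Nash Equilibria of Minimal Filter Order for Partially Observed LQG Games and Major Minor Mean Field Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear quadratic Gaussian (LQG) games with private noisy observations, agents must estimate one another's estimates, and this regress need not close in finitely many dimensions. This paper determines how much memory the regress costs. Discounted games with stable dynamics are considered in steady state, with any number of agents and any pattern of private observations, mean field limits included. Every exponentially stable linear equilibrium is shown to be of one of two kinds: (i) it is realized exactly by finite dimensional filters, or (ii) its transfer function has algebraic branch points, and the least filter order of a nearby ε-Nash equilibrium is $\Theta(\log(1/\epsilon))$. No smallness or nondegeneracy condition is placed on the equilibrium. For the partially observed major minor mean field games of Firoozi and Caines, (ii) holds for almost every weakly coupled system, in every dimension. For these systems no filters of fixed order and bounded control energy are asymptotically Nash. With $N$ minor agents, order $\Theta(\log N)$ is necessary and sufficient for a Nash gap $N^{-a}$, $0<a<2$.

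## 1 Introduction

Mean field game (MFG) theory [1, 2] replaces a game among many weakly interacting agents by its infinite population limit. The resulting control laws use only local information, their complexity does not grow with the population size $N$, and they form an ε-Nash equilibrium with $\epsilon\to0$ as $N\to\infty$. Huang [3] obtained such laws for completely observed LQG systems with one major agent and many minor agents.

Under partial observations an agent must estimate the controls of the others, hence their estimates, hence their estimates of its own estimates, and so on. Partially observed major minor (PO MM) systems were studied in [4, 5], where the minor agents observe the major agent's state in noise. Firoozi and Caines [6] gave partial observations to all agents. They argued that the major minor asymmetry stops the regress at estimates of estimates, and proposed filters whose dimension is independent of $N$. They left the finite population problem open because there the regress continues. The question behind both cases is how much memory an agent needs in order to play an approximate equilibrium.

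Partial answers are known. Whittle and Rudge [7] found a team problem whose best linear law has no finite dimensional realization. In the economics literature that began with Townsend [8], Huo and Takayama [9] proved that a finite state representation exists when signals are exogenous, while [9, 10] give examples with endogenous signals where none exists. Nimark [11] approximates equilibria by truncating the hierarchy of expectations, under a contraction condition.

More recently, Babichenko [12] characterized finite horizon linear equilibria as fixed points in impulse responses. Guan, Shames and Summers [13, 14] compute strategies of limited order for zero-sum games and bound low rank approximations of higher order belief dynamics. Major minor games with exogenous observations and without perfect recall are treated in [15]. To our knowledge, neither a general description of the infinite dimensional equilibria nor a quantitative lower bound on the order of an ε-Nash equilibrium has been available.

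The results obtained here are the following.

- The transfer function of every exponentially stable linear equilibrium continues into the left half-plane with finitely many singular points, all algebraic (Proposition 3). This holds for finite games and mean field limits, at any coupling strength.
- Either the equilibrium is finite dimensional, or order $\Theta(\log(1/\epsilon))$ is necessary and sufficient for a nearby ε-Nash equilibrium (Theorem 5). No other growth rate occurs.
- In the model of [6] the second alternative is generic along the whole branch of equilibria issuing from weak coupling. Under weak coupling, finite populations need order $\Theta(\log N)$ (Theorem 8). Thus the regress does not stop at estimates of estimates.
- Nonlinear laws do not remove the cost. A minor agent needs at least $c\log^2(1/\epsilon)$ bits of memory for an ε-best response (Proposition 9).

The frequency domain formulation follows the approach of [7, 9]. Reflection across the boundary is a standard device for nonlinear Riemann–Hilbert problems [16]. The principle that a multivalued function cannot be approximated too fast by rational functions is due to Gonchar [17].

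Section 2 sets out the systems. Section 3 treats general information patterns, Section 4 treats the major minor pattern, and Section 5 concludes.

## 2 Partially Observed Major-Minor LQG MFG Systems

### 2.1 Dynamics

The major agent and the minor agents $1\le i\le N$ have dynamics
$$
dx_0=(A_0x_0+B_0u_0)dt+D_0dw_0,\qquad dx_i=(Ax_i+Bu_i+Gx_0)dt+D\,dw_i .
$$

**Assumption 1.** The matrices $A_0$ and $A$ are Hurwitz. All noises are independent standard Wiener processes on $t\in\mathbb R$, and the system is in steady state.

Write $S_0=(sI-A_0)^{-1}$ and $S=(sI-A)^{-1}$. A transfer function and the filter it defines are denoted by the same letter.

### 2.2 Cost Functionals

Fix $\rho>0$ and put $\|x\|^2=\rho\,\mathbb E\int_0^\infty e^{-\rho t}|x(t)|^2dt$, with inner product $\langle\cdot,\cdot\rangle$. For a stationary process this equals $\mathbb E|x(0)|^2$. With $x^{(N)}=\frac1N\sum_{i=1}^Nx_i$ and $Q_0,Q>0$, the costs are
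$$
J_0=\|Q_0^{1/2}(x_0-H_0x^{(N)})\|^2+\|u_0\|^2,\qquad
J_i=\|Q^{1/2}(x_i-H_1x_0-H_2x^{(N)})\|^2+\|u_i\|^2 .
$$

### 2.3 Observation Processes

The agents observe
$$
dy_0=L_0x_0\,dt+dv_0,\qquad dy_i=(L_1x_i+L_2x_0)dt+dv_i .
$$
This is the model of [6] with one type of minor agent, zero offsets, and control weights and measurement covariances normalized to the identity.

Each agent can subtract the effect of its own control, which leaves
$$
z_0=L_0S_0D_0\dot w_0+\dot v_0,\qquad z_i=Mx_0+n_i,
$$
where $M=L_2+L_1SG$ and $n_i=L_1SD\dot w_i+\dot v_i$. Control laws will act on $z_i$. The dimension of such a law and that of the equivalent compensator acting on $y_i$ differ by at most $\dim x_i$.

### 2.4 General Information Patterns

An *LQG network* has finitely many channels, each with a control $u_j$ and an observation $z_j$, related by
$$
z=Pu+E\xi,\qquad E\xi=P_w\dot w+\dot v,\qquad e_i=W_iu+F_i\xi,\qquad J_i=\|e_i\|^2+\|u_i\|^2 .
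$$
Here $\xi$ collects the independent standard white noises.

**Assumption 2.** The matrices $P,P_w,W_i,F_i$ are real, rational, stable and strictly proper. A channel either belongs to an agent $i$ and has its own measurement noise $\dot v_i$, or is *passive*. A passive channel has no measurement noise and no cost, and it copies the law of a specified agent.

The finite population system is a network without passive channels. So is every finite LQG game with Hurwitz drift, nonnegative state weights and independent nondegenerate measurement noises.

The infinite population system has three channels: the major agent, a generic minor agent, and a passive channel that observes $Mx_0$ and generates the mean field $\bar x$. Further types, further major agents, and observations of $x^{(N)}$ only add channels or blocks of $P$.

Let $\mathcal A$ be the Banach space of Laplace transforms of real matrix functions in $L^1\cap L^2(\mathbb R_+)$. A *profile* $K$ consists of laws $u_i=K_iz_i$ with $K_i\in\mathcal A$. The letter $K$ also denotes the block diagonal matrix over all channels.

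Profiles are required to be *admissible*: $\det(I-PK)$ has no zero in $\operatorname{Re}s\ge0$, and the same holds when any one agent's channel is switched off. In the system of Sections 2.1–2.3 the matrix $P$ is strictly block triangular, so every profile is admissible.

A profile is *exponentially stable* if its impulse responses are integrable against $e^{\alpha t}$ for some $\alpha>0$. Its *order* is the largest McMillan degree of the $K_i$, which is infinite if some $K_i$ is not rational.

From time zero an agent may deviate to $u_i=K_iz_i+d$, while all other channels keep their laws. Here $d$ is any process with $\|d\|<\infty$ that is adapted to the agent's undeviated observations, which the agent can reconstruct. Nonlinear and time-varying deviations are thus allowed. The *Nash gap* is
$$
\epsilon(K)=\max_i\epsilon_i(K),\qquad \epsilon_i(K)=J_i(0)-\inf_dJ_i(d).
$$
A profile is an *ε-Nash equilibrium* if $\epsilon(K)\le\epsilon$, and an *equilibrium* if $\epsilon(K)=0$.

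We write
$$
X^*(s)=X(-s)^\top,\qquad X^\sharp(s)=X(\rho-s)^\top .
$$
The norms $\|X\|_2$ and $\|X\|_\infty$ are taken on the imaginary axis, the first normalized to equal the $L^2$ norm of the impulse response. The causal and anticausal parts of $X$ are $[X]_+$ and $[X]_-$. Positive constants $c,C$ may change from line to line, but never depend on the order $n\ge1$ or on $N$.

## 3 Estimation and Control Solutions for General Information Patterns

### 3.1 Consistency Equations

Let $Z=(I-PK)^{-1}E$, with block rows $Z_i$. Let $V_i$ be the $i$th block column of $(I-KP)^{-1}$, with diagonal block $V_{ii}$. Define the stationary process
$$
p_i=(W_iV_i)^\sharp e_i+V_{ii}^\sharp u_i ,
$$
and let $\hat p_i(t)$ be its conditional expectation given $z_i$ up to time $t$. The cross spectral density of $p_i$ and $z_i$ is
$$
\Psi_i(K)=\big[(W_iV_i)^\sharp(W_iKZ+F_i)+V_{ii}^\sharp K_iZ_i\big]Z_i^* .\tag{1}
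$$

**Proposition 1 (Nash Gap).** *Let $\mathsf h_i=\sup_{\operatorname{Re}s=\rho/2}(|W_iV_i|^2+|V_{ii}|^2)$. Then*
$$
\mathsf h_i^{-1}\|\hat p_i\|^2\le\epsilon_i(K)\le\|V_{ii}^{-1}\|_\infty^2\|\hat p_i\|^2,\tag{2}
$$
$$
c\,\|[\Psi(K)]_+\|_2^2\le\epsilon(K)\le C\,\|[\Psi(K)]_+\|_2^2 .\tag{3}
$$
*The constants are locally uniform in $K$ for the norm $\|\cdot\|_\infty$. In particular, $K$ is an equilibrium if and only if $[\Psi(K)]_+=0$.*

*Proof.* By Jacobi's identity, the determinants of the $i$th diagonal blocks of $(I-KP)^{-1}$ and $(I-PK)^{-1}$ equal the quotient of the two determinants in the definition of admissibility. Both blocks therefore have bounded causal inverses.

A deviation changes $u$ by $V_id$, and the adjoint of a causal filter $X$ for $\langle\cdot,\cdot\rangle$ is $X^\sharp$. Hence
$$
J_i(d)-J_i(0)=2\langle\hat p_i,d\rangle+\|W_iV_id\|^2+\|V_{ii}d\|^2 .
$$
The quadratic part lies between $\|V_{ii}^{-1}\|_\infty^{-2}\|d\|^2$ and $\mathsf h_i\|d\|^2$. This gives (2).

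The noise $\dot v_i$ enters $z_i$ through an invertible block, so $cI\le Z_iZ_i^*\le CI$ on the axis. The square integrable causal linear functionals of $z_i$ are therefore the processes $Xz_i$ with $X\in H^2$, and $\|Xz_i\|$ is comparable to $\|X\|_2$. By Gaussianity, $\hat p_i$ is such a process. Since $\langle p_i,Xz_i\rangle$ is the $L^2$ inner product of $[\Psi_i]_+$ and $X$, the norm $\|\hat p_i\|$ is comparable to $\|[\Psi_i]_+\|_2$. ∎

### 3.2 Analytic Continuation of Equilibria

In (1), regard $K$, $K^*$ and $K^\sharp$ as independent variables $X,Y,Y'$, and write
$$
\Psi(K)(s)=f\big(K(s),K^*(s),K^\sharp(s),s\big).
$$
The map $f$ is rational and takes values in the same space as $X$. Strict properness gives the key identity
$$
f(X,Y,Y',\infty)=X.\tag{4}
$$

At an equilibrium, $\Lambda:=\Psi(K)$ is anticausal and continuous on the extended imaginary axis. It therefore extends holomorphically to the left half-plane and continuously to its closure, as do $K^*$ and $K^\sharp$. For $\operatorname{Re}s\le0$ put
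$$
\phi(X,s)=f\big(X,K^*(s),K^\sharp(s),s\big)-\Lambda(s).
$$
On the axis, $\phi(K(s),s)=0$. This equation will define $K$ in the left half-plane.

**Proposition 2 (Reflection).** *An equilibrium $K$ extends holomorphically across $s=\infty$, and across every imaginary point $s_0$ at which $\partial_X\phi(K(s_0),s_0)$ is invertible. If this derivative is invertible at all imaginary points, then $K$ is exponentially stable.*

*Proof.* By (4), the derivative is the identity at $s_0=\infty$, where we use the coordinate $1/s$. Let $\mathsf J$ be the derivative at $s_0$. For $s$ near $s_0$ in the closed left half-plane, the map $X\mapsto X-\mathsf J^{-1}\phi(X,s)$ is a contraction of a small ball about $K(s_0)$.

Its fixed point is continuous in $s$ and holomorphic for $\operatorname{Re}s<0$. By uniqueness it equals $K(s)$ on the axis. Morera's theorem joins the two functions.

In the last case, $K$ is holomorphic outside a compact subset of $\operatorname{Re}s<0$ and vanishes at infinity. Its impulse response is the integral of $e^{st}K(s)/2\pi\mathrm i$ around that set, and so decays exponentially. ∎

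From now on we also use the coordinate $\zeta=(1+s)/(1-s)$. It maps the closed left half-plane, with infinity, onto the closed unit disc $\overline{\mathbb D}$, whose boundary is $\mathbb T$. Since $|d\zeta|\le2|ds|$ on the axis, $\|X\|_{L^2(\mathbb T)}\le C\|X\|_2$.

Call a function *branched* if it is holomorphic in $r<|\zeta|\le\infty$ for some $r<1$, and its germ at a point of $\mathbb T$ continues around some loop in $\overline{\mathbb D}$ to a different germ.

**Proposition 3 (Algebraic Structure).** *Let $K$ be an exponentially stable equilibrium. Then $K$ is holomorphic in $r<|\zeta|\le\infty$ for some $r<1$, and there is a finite set $\mathcal E\subset\overline{\mathbb D}$ with the following properties.*

*(i) $K$ continues along every path in $\overline{\mathbb D}\setminus\mathcal E$ starting on $\mathbb T$, and its singularities at $\mathcal E$ are algebraic.*

*(ii) Along every such continuation, $\phi$ is regular, $\phi=0$, and $\partial_X\phi$ is invertible.*

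*(iii) Each entry of $K$ is either rational or branched around a loop in $\overline{\mathbb D}\setminus\mathcal E$.*

*Proof.* Exponential stability extends $K$ across the finite imaginary axis, and Proposition 2 extends it across infinity. This gives $r$.

Consequently $K^*$ and $K^\sharp$ are holomorphic near $\overline{\mathbb D}$. So is $\Lambda$, because it agrees on $\mathbb T$ with $f(K,K^*,K^\sharp,s)$, which is holomorphic near $\mathbb T$.

For $R>1$ close to $1$, let $\mathbb M$ be the field of meromorphic functions on $|\zeta|<R$. Let $\mathbb L\supset\mathbb M$ be the field of meromorphic functions on $1/R<|\zeta|<R$. After multiplication by $\det(I-PX)$, the equation $\phi=0$ is a square polynomial system over $\mathbb M$, solved by the entries of $K$ in $\mathbb L$.

By (4), the Jacobian determinant at this solution equals $1$ at $s=\infty$, so it is a nonzero element of $\mathbb L$. A solution of a square polynomial system with nonzero Jacobian is algebraic over the coefficient field [18, Ch. VIII, §5]. Thus the entries of $K$ are algebraic over $\mathbb M$. So are $1/\det(I-PK)$ and $1/\det\partial_X\phi(K,\cdot)$.

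Take the monic minimal polynomials of all these elements. Let $\mathcal E$ consist of the points of $\overline{\mathbb D}$ at which one of their coefficients or a plant matrix has a pole, or one of their discriminants vanishes. This set is finite. Off $\mathcal E$ all roots are finite and simple, which gives (i) and (ii).

Suppose no loop changes a given entry. Then it extends to a single-valued function on $\overline{\mathbb D}\setminus\mathcal E$. As a root of a monic polynomial with meromorphic coefficients, it grows at most polynomially at $\mathcal E$. It is therefore meromorphic on the sphere, that is, rational. ∎

### 3.3 The Order of ε-Nash Equilibria

The next statement is a quantitative form of Gonchar's principle [17].

**Proposition 4.** *If $\kappa$ is branched, then for all polynomials $\mathsf p,\mathsf q$ in $\zeta$ of degree at most $n$,*
$$
\|\mathsf q\kappa-\mathsf p\|_{L^2(\mathbb T)}\ge C^{-n}\|\mathsf q\|_{L^2(\mathbb T)} .\tag{5}
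$$
*Hence $\|\kappa-g\|_2\ge C^{-n}$ for every rational function $g$ of degree at most $n$.*

*Proof.* Normalize $\|\mathsf q\|_{L^2(\mathbb T)}=1$. Put $\psi=\mathsf q\kappa-\mathsf p$ and $\eta=\|\psi\|_{L^2(\mathbb T)}$. We may assume $\eta\le1$, and then $|\mathsf p|,|\mathsf q|\le C^n$ on $|\zeta|\le2$.

For a fixed $R>1$, the $j$th Laurent coefficient of $\psi$ is bounded both by $C\eta$ and by $C^nR^{-|j|}$. Taking the geometric mean gives $|\psi|\le C^n\eta^{1/2}$ on a fixed annulus about $\mathbb T$.

Cover the loop by a fixed chain of discs, on which the continuation of $\psi$ is bounded by $C^n$. Repeated use of the three circles theorem gives $|\mathsf q\tilde\kappa-\mathsf p|\le C^n\eta^\vartheta$ near the base point. Here $\tilde\kappa\ne\kappa$ is the continued germ and $\vartheta\in(0,\frac12]$ is fixed.

Subtracting the two bounds gives $|\mathsf q|\le C^n\eta^\vartheta$ on a fixed disc where $|\tilde\kappa-\kappa|\ge c$. Taylor expansion of $\mathsf q$ about the centre of that disc yields $1=\|\mathsf q\|_{L^2(\mathbb T)}\le C^n\eta^\vartheta$. This is (5).

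For the last claim, write $g=\mathsf p/\mathsf q$ and use $\max_{\mathbb T}|\mathsf q|\le C\sqrt n\,\|\mathsf q\|_{L^2(\mathbb T)}$. ∎

Let $n_\delta(\epsilon)$ be the least order of an ε-Nash equilibrium $K'$ with $\|K'-K\|_\infty\le\delta$.

**Theorem 5 (Dichotomy for the Infinite Regress).** *Subject to Assumption 2, let $K$ be an exponentially stable equilibrium of an LQG network. Exactly one of the following holds.*

*(i) $K$ is rational, so it is realized exactly by finite dimensional filters.*

*(ii) $K$ is branched. For every sufficiently small $\delta>0$ there are $c,C>0$ such that, for all small $\epsilon$,*
$$
c\log\frac1\epsilon\ \le\ n_\delta(\epsilon)\ \le\ C\log\frac1\epsilon .
$$
*Moreover, $\|K'-K\|_2\ge C^{-n}$ for every profile $K'$ of order at most $n$.*

*Proof.* The alternative is Proposition 3, and the last claim is Proposition 4.

**Upper bound.** Since $K$ vanishes at $s=\infty$, the function $(1+s)K$ is holomorphic in $r<|\zeta|\le\infty$. Expansion in powers of $1/\zeta$ gives the Laguerre series
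$$
K(s)=\frac1{1+s}\sum_{j\ge0}c_j\Big(\frac{1-s}{1+s}\Big)^j,\qquad |c_j|\le Ce^{-cj}.\tag{6}
$$
Its first $n$ terms define a profile $K^{[n]}$ of order at most $Cn$. It is within $Ce^{-cn}$ of $K$ in both norms, and so is admissible for large $n$. As $f$ is locally Lipschitz, $\|\Psi(K^{[n]})-\Psi(K)\|_2\le Ce^{-cn}$. By (3), $\epsilon(K^{[n]})\le Ce^{-cn}$.

**Lower bound.** A small Nash gap need not make $K'$ comparably close to $K$, so Proposition 4 does not apply directly. We show instead that a rational profile with too small a gap would have to follow $K$ onto another sheet.

*Step 1: a family of loops.* Take a loop $\gamma$ in $\overline{\mathbb D}\setminus\mathcal E$, based at $\zeta_0\in\mathbb T$, that carries $K$ to a germ $\tilde K\neq K$. After a deformation and a small rotation, we may assume the following:

- $\gamma$ leaves and returns along the radius through $\zeta_0$, and otherwise lies in $0<|\zeta|<1$;
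- in the coordinates $(\log|\zeta|,\arg\zeta)$ it is polygonal, with no side of constant modulus;
- $\tilde K(\zeta_0)\ne K(\zeta_0)$.

Put $\gamma_\tau=e^{\mathrm i\tau}\gamma$ for $|\tau|\le\tau_0$, with $\tau_0$ small, and let $K^\gamma$ denote the continuation of $K$ along these loops. On each side of $\gamma$ the argument is a Lipschitz function of the modulus. Hence the $\tau$ for which $\gamma_\tau$ meets a given disc of radius $h$ have measure at most $Ch$.

By Proposition 3(ii) and compactness, there is $\delta_1>0$ such that on all these loops
$$
|X-K^\gamma|\le\delta_1\quad\Longrightarrow\quad|X-K^\gamma|\le C|\phi(X,s)| .\tag{7}
$$
We may also require that $f$ is uniformly Lipschitz for these $X$ and for $(Y,Y')$ within $\delta_1$ of $(K^*,K^\sharp)$. Finally, we require $|\tilde K-K|\ge2\delta_1$ at the base points.

*Step 2: choice of one loop.* Let $K'$ have order at most $n$ and satisfy $\|K'-K\|_\infty\le\delta$. Put
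$$
\Lambda'=[\Psi(K')]_-,\qquad \Xi=[\Psi(K')]_+,\qquad \eta=\|\Xi\|_2 .
$$

By (4), the difference between $\Psi(K')-K'$ and $\Psi(K)-K$ is at most $C\delta/(1+|s|)$ on the axis. Its anticausal part is $\Lambda'-\Lambda$, so $\|\Lambda'-\Lambda\|_2\le C\delta$. This bounds $\Lambda'-\Lambda$ by $C\delta$ on compact subsets of $\mathbb D$. By the Hardy–Littlewood theorem [19], it also bounds the $L^2(\mathbb T)$ norm of the radial maximal function. Hence $|\Lambda'-\Lambda|\le C\delta$ on the whole of $\gamma_\tau$ for at least three quarters of the values of $\tau$.

The function $\Xi$ is rational with poles in $\mathbb D$. Write $\Xi=\mathsf p/\mathsf q$, where $\mathsf q$ is a monic scalar polynomial of degree $m\le Cn$ with roots in $\mathbb D$, and $\deg\mathsf p\le m$. Since $|\mathsf q|\le2^m$ on $\mathbb T$, we have $|\mathsf p|\le C^n\eta$ on $\overline{\mathbb D}$.

Cartan's lemma [20] gives $|\mathsf q|\ge(h/e)^m$ outside discs whose radii sum to at most $2h$. For a small fixed $h$, three quarters of the loops avoid these discs. So on at least one loop $\gamma_\tau$,
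$$
|\Lambda'-\Lambda|\le C\delta,\qquad|\Xi|\le C^n\eta .
$$

*Step 3: following the root.* The identity $f(K',K'^*,K'^\sharp,s)=\Lambda'+\Xi$ holds between rational functions. By the maximum principle, $K'^*$ and $K'^\sharp$ are within $\delta$ of $K^*$ and $K^\sharp$ on $\overline{\mathbb D}$. Hence, on the chosen loop, (7) gives
$$
|K'-K^\gamma|\le\delta_1\quad\Longrightarrow\quad|K'-K^\gamma|\le C_1\delta+C_1^n\eta ,
$$
where $C_1\ge1$ does not depend on $\delta$, $n$ or $K'$.

Take $\delta\le\delta_1/(4C_1)$, and suppose that $C_1^n\eta\le\delta_1/4$. The premise holds at the start of the loop, and wherever it holds it improves to $\delta_1/2$. By continuity it holds along the whole loop.

At the base point, the single value of $K'$ is then within $\delta$ of $K$ and within $\delta_1/2$ of $\tilde K$. This contradicts $|\tilde K-K|\ge2\delta_1$. Therefore $\eta\ge C^{-n}$, and (3) gives $\epsilon(K')\ge C^{-n}$. ∎

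*Observation 1.* If signals are exogenous, that is $P=0$, then $\phi$ is affine in $X$. Its root is single-valued, so case (i) holds. This is the counterpart of the finite state theorem of [9]. The same argument applies when the equations are triangular and each is affine in its own unknown, as happens below for $H_0=0$.

## 4 The Regress in PO MM LQG MFG Systems

### 4.1 Major and Minor Agents: Infinite Population

Let the major agent use $K_0$ and every minor agent use $K_1$. The mean field is
$$
\bar x=\Gamma x_0,\qquad\Gamma=S(G+BK_1M).
$$
Put $T=I-H_0\Gamma$ and
$$
\Omega_0=I+(S_0B_0)^\sharp Q_0S_0B_0,\quad \Omega_1=I+(SB)^\sharp QSB,\quad\Omega_2=I+(SB)^\sharp Q(I-H_2)SB .
$$
Here $V_{ii}=I$. With agent $1$ as the generic minor agent, the processes of Section 3.1 are
$$
p_0=u_0+(TS_0B_0)^\sharp Q_0(x_0-H_0\bar x),\tag{8}
$$
$$
p_1=\Omega_2K_1Mx_0+\Omega_1K_1n_1+(SB)^\sharp Q\big[((I-H_2)SG-H_1)x_0+SD\dot w_1\big].\tag{9}
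$$

**Assumption 3.** The Hermitian parts of $\Omega_0,\Omega_1,\Omega_2$ are positive definite on the imaginary axis.

This does not involve $H_0$, $H_1$, the noise intensities or the observations. It holds for small $\rho$ whenever $Q(I-H_2)$ has nonnegative symmetric part. For scalar systems with $H_2\le1$ it holds for every $\rho$.

Fix $\rho$ and the dimensions. Let $\theta$ collect all the system matrices, and let $\mathcal P$ be the open set of $\theta$ satisfying Assumptions 1 and 3.

**Proposition 6 (Principal Branch).** *For each $\theta\in\mathcal P$ with $H_0=0$ there is exactly one equilibrium. These equilibria all lie in one connected real analytic manifold $\mathcal M_0$ of pairs $(\theta,K)$. It is locally parametrized by $\theta\in\mathcal P$, and each of its points is an exponentially stable equilibrium.*

*Proof.* The map $(\theta,K)\mapsto[\Psi(K)]_+\in\mathcal A$ is polynomial in $K$, with coefficients real analytic in $\theta$. Let $\mathcal M$ be the set of its zeros at which the derivative in $K$ is invertible on $\mathcal A$ and $\partial_X\phi$ is invertible along the axis. Both conditions are open.

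By the implicit function theorem, $\mathcal M$ is an analytic manifold locally parametrized by $\theta$. Its points are exponentially stable by Proposition 2.

Let $H_0=0$, and let $\Phi,\Sigma_0,\Sigma_1$ be the spectral densities of $x_0,z_0,n_1$. The major agent's equation is affine in $K_0$ and does not involve $K_1$. Given $K_0$, the minor agent's equation is affine in $K_1$. Their linear parts are
$$
X\mapsto[\Omega_0X\Sigma_0]_+,\qquad X\mapsto[\Omega_2XM\Phi M^*+\Omega_1X\Sigma_1]_+ .
$$
Since $\Sigma_0,\Sigma_1\ge I$ and $\Phi\ge0$, Assumption 3 makes both symbols pointwise coercive. So both operators are invertible on $H^2$.

A Wiener–Hopf system with an integrable kernel that is invertible on $L^2(\mathbb R_+)$ is also invertible on $L^1\cap L^2(\mathbb R_+)$ [21]. Hence the solution exists and is unique, and by triangularity it belongs to $\mathcal M$.

The set of $\theta\in\mathcal P$ with $H_0=0$ is connected. Indeed, Hurwitz matrices form a connected set, shrinking $(Q_0,Q)$ by a scalar factor preserves Assumption 3, and a small enough factor enforces it along any compact path. The solutions depend continuously on $\theta$, so they lie in one component $\mathcal M_0$ of $\mathcal M$. ∎

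### 4.2 Scalar Systems

Consider scalar systems with
$$
A_0=-a,\quad A=-b,\quad B_0=B=D_0=1,\quad G=L_1=0,\quad L_0=\ell_0\ne0,\quad L_2=\ell\ne0 .
$$

**Proposition 7 (The Regress Does Not Close).** *Let $H_0H_1\neq0$ and $H_2\le1$. Let $K$ be an equilibrium such that $T=1-H_0\Gamma$ has no zero in $\operatorname{Re}s>\rho$. This holds, for example, if $\|H_0\Gamma\|_\infty<1$. Then $K_1$ is not rational.*

*Proof.* Suppose that $K_1$ is rational. Write $\Gamma=\ell K_1/(s+b)=g/\pi$ in lowest terms, with $\pi$ monic and stable of degree $m\ge0$. Then $g=0$ or $\deg g\le m-2$. Also $T=\tau/\pi$, where $\tau=\pi-H_0g$ is coprime to $\pi$.

We show that the major agent's response creates $m+1$ poles, which the minor agent's equation cannot cancel.

*Major agent.* Let $\Omega=1+Q_0(TS_0)^\sharp TS_0$. The polynomial
$$
(s+a)(a+\rho-s)\pi\pi^\sharp+Q_0\tau\tau^\sharp\tag{10}
$$
is invariant under $\sharp$ and positive on $\operatorname{Re}s=\rho/2$. It therefore equals $\lambda\lambda^\sharp$, where $\lambda$ is real and monic of degree $m+1$, with roots in $\operatorname{Re}s<\rho/2$. Thus $\Omega=\Delta\Delta^\sharp$ with $\Delta=\lambda/((s+a)\pi)$.

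At a root $s_0$ of $\pi$, (10) equals $Q_0\tau(s_0)\tau(\rho-s_0)$, which is nonzero by the hypothesis on $T$. So $\lambda$ and $\pi$ are coprime.

Put $\mu=(a^2+\ell_0^2)^{1/2}$ and
$$
U=\frac{\mu+s}{a+s}K_0+\frac{\ell_0}{\mu-s}.
$$
From (8) and $x_0=S_0(K_0z_0+\dot w_0)$ one computes
$$
\Psi_0=\frac{(\mu-s)\Omega U-\ell_0}{a-s},\qquad\Phi=(S_0U)(S_0U)^*+\frac1{\mu^2-s^2}.
$$

Since $\Psi_0$ is anticausal, $\Delta U=\Omega U/\Delta^\sharp$ extends holomorphically to the left half-plane. In the right half-plane its only possible singularity is a simple pole at $\mu$. It is continuous across the axis and vanishes at infinity.

By the theorems of Morera and Liouville, $\Delta U=k/(\mu-s)$ for a real constant $k$. Here $k\ne0$ because $U\not\equiv0$. Hence $S_0U=k\pi/((\mu-s)\lambda)$. The only pole of $U$ in $\operatorname{Re}s\ge0$ is the simple one at $\mu$, so $\lambda$ is stable. Therefore
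$$
\Phi=\frac1{\mu^2-s^2}\Big(1+k^2\frac{\pi\pi^*}{\lambda\lambda^*}\Big)
$$
has a pole at every root of $\lambda$, of at least that root's multiplicity.

*Minor agent.* Put $\chi=(s+b)(b+\rho-s)+Q(1-H_2)$. From (9),
$$
\ell(b+\rho-s)\Psi_1=\ell^2\Phi\,(\chi\Gamma-QH_1)+(\chi+QH_2)\Gamma .
$$
The left side has no pole in the left half-plane, and $\Gamma$ is regular at the roots of $\lambda$. So $\lambda$ divides $\chi g-QH_1\pi$.

This polynomial has degree at most $m$, while $\deg\lambda=m+1$. Hence $\chi g=QH_1\pi$. But $\chi$ has a positive root and $\pi$ has none, a contradiction. ∎

### 4.3 ε-Nash Equilibria for Finite Populations

The *energy* of a pair $(K_0,K_1)$ is $\|u_0\|^2+\|u_1\|^2$, which does not depend on $N$. Let $\epsilon^N(K)$ be the Nash gap of the pair in the game with $N$ minor agents, $1\le N\le\infty$.

**Theorem 8 (Minimal Filter Order for PO MM LQG MFG Systems).** *Subject to Assumptions 1 and 3, the following hold in every dimension.*

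*(i) Outside a null subset of $\mathcal M_0$, the law $K_1$ is not rational, so case (ii) of Theorem 5 holds.*

*(ii) Let $\theta_0\in\mathcal P$ have $H_0=0$, and let $\mathsf E$ be any number exceeding the energy of its equilibrium. Let $\epsilon^N_n$ be the infimum of $\epsilon^N(K')$ over all pairs $K'$ of order at most $n$ and energy at most $\mathsf E$. For almost every $\theta$ in a neighbourhood of $\theta_0$ there are $c,C,n_0$ such that*
$$
e^{-Cn}-\frac C{N^2}\ \le\ \epsilon^N_n\ \le\ Ce^{-cn}+\frac C{N^2},\qquad n\ge n_0,\quad 1\le N\le\infty .\tag{11}
$$
*In particular, $\liminf_{N\to\infty}\epsilon_n^N>0$ for every fixed $n$. For $0<a<2$, the least order that achieves the gap $N^{-a}$ is $\Theta(\log N)$.*

*Proof.* **(i)** Let $\kappa$ be the $(1,1)$ entry of $K_1$, and let $\kappa_j$ be its Taylor coefficients at $s=1$. The determinants $\mathcal D_m=\det(\kappa_{j+l})_{0\le j,l\le m}$ are real analytic on $\mathcal M_0$. By Kronecker's criterion, $\kappa$ is rational if and only if $\mathcal D_m=0$ for all large $m$.

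Take a scalar system of Section 4.2 with $H_1\ne0$, $H_2=0$ and small $H_0\ne0$. Its equilibrium from Proposition 6 has $\|H_0\Gamma\|_\infty<1$, so Proposition 7 applies.

Embed this system in the given dimensions. Take $A_0,A,Q_0,Q$ and the $H_j$ to be multiples of the identity, and pad the other matrices with zeros. The padded laws form an equilibrium, which for small $H_0$ lies in $\mathcal M_0$ by local uniqueness.

Thus infinitely many $\mathcal D_m$ are not identically zero on the connected manifold $\mathcal M_0$. Each of these has a null zero set, and every point with rational $\kappa$ lies in one of these sets.

**(ii)** Let $K=K(\theta)$ be the local branch through $\theta_0$, and let $K'$ have energy at most $\mathsf E$. Primes denote processes under $K'$. Constants in the first two steps are uniform near $\theta_0$ and may depend on $\mathsf E$.

All states under $K'$ have norm at most $C$. Also, since $\|X\|_2\le\|Xz_1'\|$, the Cauchy–Schwarz inequality gives
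$$
|X(s)|\le\rho^{-1/2}\|Xz_1'\|,\qquad X\in\mathcal A,\quad\operatorname{Re}s\ge\rho/2.\tag{12}
$$

*Step 1: an error bound.* Put $X_j=K_j'-K_j$ and
$$
d_0=X_0z_0,\qquad d_1=X_1z_1',\qquad\alpha=\|d_0\|\ge\|X_0\|_2,\qquad\beta=\|d_1\|\ge\|X_1\|_2 .
$$
Then $x_0'-x_0=S_0B_0d_0$, and $d_1$ is the sum of the independent processes $X_1Mx_0'$ and $X_1n_1$. By (9),
$$
p_1'-p_1=\Omega_2X_1Mx_0'+\Omega_1X_1n_1+r_1,\qquad\|r_1\|\le C\alpha .
$$

Since $K$ is an equilibrium, $\langle p_1,X_1z_1\rangle=0$. Hence $\langle p_1,d_1\rangle=\langle p_1,X_1MS_0B_0X_0z_0\rangle$. The spectral densities of $p_1$ and $z_0$ are bounded, so this has modulus at most $C\|X_1\|_2\|X_0\|_2\le C\alpha\beta$.

Assumption 3 now gives $\|\hat p_1'\|\beta\ge\langle p_1',d_1\rangle\ge c\beta^2-C\alpha\beta$. Therefore
$$
\beta\le C(\|\hat p_1'\|+\alpha).
$$

Next, $\bar x'-\bar x=\Gamma(x_0'-x_0)+SBX_1Mx_0'$ has norm at most $C(\alpha+\beta)$. By (12), $\|(\Gamma'-\Gamma)^\sharp\|_\infty\le C\beta$. So (8) gives
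$$
p_0'-p_0=\Omega_0d_0+r_0,\qquad\|r_0\|\le C|H_0|(\alpha+\beta).
$$
Pairing with $d_0$ and using $\langle p_0,d_0\rangle=0$, we obtain
$$
\alpha\le C\|\hat p_0'\|+C|H_0|(\alpha+\beta).
$$
For small $|H_0|$ the two estimates combine to give
$$
\|K'-K\|_2\le C\big(\|\hat p_0'\|+\|\hat p_1'\|\big).\tag{13}
$$

*Step 2: finite populations.* We have $x'^{(N)}=\bar x'+\frac1N\sum_j(x_j'-\bar x')$, and the centred process $x_j'-\bar x'$ depends only on $(w_j,v_j)$. Hence $\hat p_0'$ is the same for every $N$.

For the minor agent, the finite population process is
$$
u_1'+(SB)^\sharp(I-H_2/N)^\top Q\,(x_1'-H_1x_0'-H_2x'^{(N)}).
$$
Conditioning on $z_1'$ removes the terms with $j\ne1$. So its conditional expectation is within $C/N$ of $\hat p_1'$.

By (12), the constants $\mathsf h_i$ in (2) are bounded uniformly in $N$ and $K'$. With $\Pi=\|\hat p_0'\|^2+\|\hat p_1'\|^2$, it follows that
$$
c\,\Pi-CN^{-2}\le\epsilon^N(K')\le C\,\Pi+CN^{-2}.\tag{14}
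$$

*Step 3: conclusion.* By part (i) and Theorem 5, for almost every $\theta$ every pair of order at most $n$ satisfies $\|K'-K\|_2\ge C^{-n}$. Together with (13) and (14), this is the lower bound in (11).

For $\theta$ near $\theta_0$, long truncations of (6) have energy below $\mathsf E$. They satisfy $\Pi\le Ce^{-cn}$, by the upper bound in the proof of Theorem 5 and by (2). Then (14) gives the upper bound. ∎

*Observation 2.* By (13), $K(\theta)$ is the only equilibrium profile of the infinite population system with energy at most $\mathsf E$. The lower bound in (11) covers all pairs of that energy, whether or not they are close to $K(\theta)$.

*Observation 3.* Theorem 3 of [6] asserts that filters of a fixed dimension are ε-Nash for every $\epsilon$ once $N$ is large. Theorem 8 excludes this in steady state for almost every weakly coupled system.

One step in [6] that fails is its Observation 4, which states that a minor agent's estimate of the population average of the estimation errors is zero. An agent's own error is orthogonal to its observations. But that error is the sum of the average error and a term containing $v_i$, and neither summand need be orthogonal.

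For a simple illustration, let $x_0\sim\mathcal N(0,1)$ be constant and let $dy_i=x_0dt+dv_i$ for $t\ge0$. The estimates are $y_i/(1+t)$ and the average error is $x_0/(1+t)$. Agent $i$'s estimate of this average is $y_i/(1+t)^2\neq0$.

### 4.4 Nonlinear Control Laws

For a rational law, quantizing the filter state with $O(\log(1/\epsilon))$ bits summarizes the past at a cost of at most $\epsilon$. For a branched law, no encoding does as well.

**Proposition 9 (Memory in Bits).** *Let $K$ be an exponentially stable equilibrium of the infinite population system, with $K_1$ not rational. Suppose that at time zero a minor agent replaces its past by a message taking at most $2^{\mathsf b}$ values. It then applies an arbitrary causal law to this message and to $z_1$ after time zero. If its cost exceeds the equilibrium cost by at most $\epsilon$, and $\epsilon$ is small, then $\mathsf b\ge c\log^2(1/\epsilon)$.*

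*Proof.* Since $\hat p_1=0$, the cost expansion in Proposition 1 gives $\|u_1-K_1z_1\|^2\le\epsilon$.

Let $\kappa$ be a branched entry of $K_1$, with impulse response $k$, and let $v$ be the component of $v_1$ on which it acts. One component of $K_1z_1$ contains the term
$$
Y(t)=\int_{-\infty}^0k(t-t')\,dv(t').
$$
The rest of that component, and $z_1$ after time zero, are functions of noises independent of the past of $v$. Conditionally on those noises, the agent therefore approximates $Y$ by one of at most $2^{\mathsf b}$ functions.

Let $\sigma_1^2\ge\sigma_2^2\ge\cdots$ be the covariance eigenvalues of $Y$ in $L^2(\rho e^{-\rho t}dt)$. Weighting the input by $e^{\rho t'/2}\le1$ shows that $\sigma_j/\sqrt\rho$ is at least the $j$th Hankel singular value of $\kappa_\rho(s)=\kappa(s+\rho/2)$. The function $\kappa_\rho$ is again branched.

Its Hankel operator is unitarily equivalent to the map that sends $\mathsf q\in H^2(\mathbb D)$ to the part of $\mathsf q\kappa_\rho$ with negative powers of $\zeta$ [22]. By (5), this map is bounded below by $C^{-n}$ on polynomials of degree at most $n$. The min-max principle gives $\sigma_j\ge C^{-j}$.

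The Gaussian rate distortion bound [23], applied to the first $j$ components of $Y$, now gives
$$
\epsilon\ge\sigma_j^2\,2^{-2\mathsf b/j}\ge C^{-2j}2^{-2\mathsf b/j}.
$$
Choose $j=\lfloor\log(1/\epsilon)/(4\log C)\rfloor$. Then $C^{-2j}\ge\sqrt\epsilon$, and so $\mathsf b\ge\frac j4\log_2(1/\epsilon)$. ∎

## 5 Conclusions

For exponentially stable linear equilibria of steady state LQG games, the regress of estimates either closes in finitely many dimensions or produces algebraic branch points. In the second case, the filter order needed for a nearby ε-Nash equilibrium is proportional to $\log(1/\epsilon)$, and a chain of identical first order filters attains this rate.

In major minor systems the branch points come from a loop: the major agent's control enters the minor agents' observations, and their response enters its cost. For almost every weakly coupled system this loop rules out filters of fixed order, while order $\log N$ suffices.

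The dichotomy holds at any coupling strength, but existence has been proved here only along the principal branch. Existence for arbitrary coupling, the transient problem started from a prior at time zero, and nonlinear equilibria are not treated.
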